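\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Negative curvature operators of the second kind]{Topological flexibility for the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

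\begin{document}

\begin{abstract}
We determine where the Cartan-Hadamard theorem ends for the curvature operator of the second kind. Closed manifolds on which this operator is $2$-nonpositive are aspherical. We show that for every $k>2$ and every $n \geq 4$, any finite connected $2$-complex is a homotopy retract of a closed $n$-manifold with $k$-negative curvature operator of the second kind. In particular, any finitely presented group occurs as a retract of the fundamental group. Moreover, for every $k>2$, all closed $3$-manifolds and the $4$-sphere admit metrics with $k$-negative curvature operator of the second kind.
\end{abstract}

\maketitle

\section*{Introduction}

The sign of the sectional curvature has strong topological consequences. Closed manifolds of nonpositive curvature are aspherical, and if the curvature is negative, then their fundamental groups are torsion free and word hyperbolic. Negative Ricci curvature, on the other hand, has no topological consequences in dimensions $n \geq 3$. This is due to Gao-Yau \cite{GaoYau} for $n=3$, see also Brooks \cite{Brooks}, and to Lohkamp \cite{Lohkamp} in general.

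The curvature operator of the second kind provides a scale of conditions between these two extremes. The curvature tensor acts on symmetric $(0,2)$-tensors by $(\overline{R}(h))_{ij} = \sum R_{iklj}h_{kl}$, and the {\em curvature operator of the second kind} is the trace-free part
\begin{align*}
\mathcal{R} = \pr_{S^2_0(TM)} \circ \overline{R} \colon S^2_0(TM) \to S^2_0(TM).
\end{align*}
It is the identity on the unit sphere. A self-adjoint operator with eigenvalues $\lambda_1 \geq \lambda_2 \geq \ldots$ is called $k$-negative if
\begin{align*}
\lambda_1 + \ldots + \lambda_{\lfloor k \rfloor} + (k - \lfloor k \rfloor) \lambda_{\lfloor k \rfloor + 1} < 0,
\end{align*}
and $k$-nonpositive if the weak inequality holds. It is $k$-positive or $k$-nonnegative if its negative is $k$-negative or $k$-nonpositive. These conditions become weaker as $k$ increases. If $\mathcal{R}$ is $2$-negative, then the sectional curvature is negative, and if $\mathcal{R}$ is $n$-negative, then the Ricci curvature is negative, cf. \cite{LiNonnegative}. \vspace{2mm}

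For the positive sign, rigidity persists well beyond $k=2$. Confirming a conjecture of Nishikawa \cite{Nishikawa}, Cao-Gursky-Tran \cite{CGT} showed that closed manifolds with $2$-positive $\mathcal{R}$ are diffeomorphic to spherical space forms. X. Li \cite{LiNonnegative} extended this to $k=3$, and Cheng-Wang \cite{ChengWang} to $k=\frac{10}{3}$. Furthermore, $4\frac{1}{2}$-positivity implies positive isotropic curvature \cite{LiFour}, and Nienhaus-Petersen-Wink \cite{NPW} proved that $\frac{n+2}{2}$-positivity forces the Betti numbers $b_1, \ldots, b_{n-1}$ to vanish. X. Li conjectured that the sphere theorem holds up to $k = n + \frac{n-2}{n}$.

The local theory does not distinguish between the two signs. Nienhaus-Petersen-Wink-Wylie \cite{NPWW} proved that a manifold with $n$-nonnegative or $n$-nonpositive $\mathcal{R}$ is flat or has restricted holonomy $SO(n)$, and X. Li \cite{LiProducts} raised the bound to $n+\frac{n-2}{n}$. In particular, products and locally symmetric spaces of nonconstant curvature are excluded in this range, for either sign. As pointed out in \cite{NPWW}, the maximum principle behind the global results is only available for the positive sign. This raises the question whether the global symmetry is nevertheless present, i.e., whether closed manifolds with $k$-negative $\mathcal{R}$ resemble hyperbolic manifolds for some range of $k>2$. \vspace{2mm}

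In this paper we show that there is no such range, in any dimension. Manifolds are smooth and connected throughout. A space $X$ is a {\em homotopy retract} of $M$ if there are maps $X \to M \to X$ whose composition is homotopic to the identity.

\begin{maintheorem}
\label{MainTheoremRetract}
Let $n \geq 4$ and $k>2$. Every finite connected $2$-complex is a homotopy retract of a closed $n$-dimensional Riemannian manifold with $k$-negative curvature operator of the second kind.
\end{maintheorem}

The bound $k>2$ is optimal, since closed manifolds with $2$-nonpositive $\mathcal{R}$ are aspherical, cf. remark \ref{TwoNonpositive}. Applying Theorem \ref{MainTheoremRetract} to the wedge of $S^2$ and a presentation complex yields the following.

\begin{corollary*}
Let $n \geq 4$, $k>2$ and let $G$ be a finitely presented group. There is a closed $n$-manifold $M$ with $k$-negative curvature operator of the second kind such that $\pi_2(M) \neq 0$ and $G$ is a retract of $\pi_1(M)$.
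\end{corollary*}

Thus the fundamental group may have torsion, contain $\Z^2$, fail to be residually finite or have unsolvable word problem. The theorems of Cartan-Hadamard, Cartan and Preissmann all fail as soon as $k$ exceeds $2$.

In dimension three no topological restriction survives at all.

\begin{maintheorem}
\label{MainTheoremThree}
For every $k>2$, every closed $3$-manifold admits a metric with $k$-negative curvature operator of the second kind.
\end{maintheorem}

This strengthens the theorem of Gao-Yau to the optimal point on the scale. Indeed, by geometrization, a closed $3$-manifold with $2$-negative $\mathcal{R}$ admits a hyperbolic metric. Theorem \ref{MainTheoremThree} should also be compared with the almost negatively curved $3$-manifolds of Bavard \cite{Bavard}, where the positive part of the curvature is small in terms of the diameter. In our examples it is small in terms of the negative curvature at the same point.

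There are simply connected examples in dimension four as well.

\begin{maintheorem}
\label{MainTheoremFour}
Let $k>2$. Every closed $4$-manifold which is a Dehn filling of a complete hyperbolic $4$-manifold of finite volume with toral cusps admits a metric with $k$-negative curvature operator of the second kind. In particular, $S^4$ admits such a metric.
\end{maintheorem}

No assumption is made on the lengths of the filling slopes, in contrast to the $2\pi$-theorem of Gromov-Thurston, cf. \cite{BleilerHodgson}.

For $2<k\leq 3$, the metrics in Theorems \ref{MainTheoremRetract} - \ref{MainTheoremFour} also have $(k-1)$-negative curvature operator on $2$-forms, cf. remark \ref{FirstKind}. Hence they satisfy $\sec(x,y)+\sec(x,z)<0$ for all orthonormal $x,y,z$, the strongest of the negative intermediate Ricci curvature conditions short of negative sectional curvature.

We do not know whether simply connected closed examples with $k \leq n$ exist in dimensions $n \geq 5$. Our methods also say nothing about X. Li's conjecture. \vspace{2mm}

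The proofs are based on metrics of the form
\begin{align*}
\frac{du^2}{V(u)} + V(u) \, d\theta^2 + u^2 g_Y,
\end{align*}
where $Y$ is flat or hyperbolic. This ansatz was used by Anderson \cite{Anderson} and by Fine-Premoselli \cite{FinePremoselli} to construct Einstein metrics. The metric closes up smoothly at a zero $u_0$ of $V$ if $V'(u_0)$ is $4\pi$ divided by the period of $\theta$. Thus a short circle can only be capped off if $V'$ increases towards the core, and this creates positive curvature.

The key observation is that $V=u^{1-\varepsilon}$ increases $V'$ by an arbitrary factor as $u \to 0$, while $\mathcal{R}$ has just two positive eigenvalues, which are of relative size $\varepsilon$. The exponent is critical. Every $V=u^s$ with $s<1$ increases $V'$, but in large dimensions a third eigenvalue becomes positive unless $s$ is close to $1$. That cone singularities of codimension two can be removed at the expense of the geometry along the core is an idea which goes back to \cite{GaoYau, Brooks} in the setting of Ricci curvature.

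For Theorem \ref{MainTheoremRetract} we need hyperbolic cone manifolds with prescribed topology and disjoint singular strata. We glue them from copies of one manifold with corners, which is cut out of an arithmetic manifold by five families of hypersurfaces that meet at a very small angle. The congruence argument is in the tradition of Millson \cite{Millson} and Gromov-Thurston \cite{GromovThurston}. The gluing follows the pattern of reflection groups and hyperbolization \cite{Davis, CharneyDavis, Ontaneda}. Those constructions produce aspherical manifolds, whereas here the small angles allow essential $2$-spheres. \vspace{2mm}

\textit{Structure.} In section \ref{SectionModel} we compute the curvature operator of the second kind of the model metrics. Section \ref{SectionSmoothing} contains the filling construction and its application to cone singularities. In section \ref{SectionCorners} we construct the hyperbolic manifolds with corners. Theorems \ref{MainTheoremRetract} - \ref{MainTheoremFour} are proven in section \ref{SectionProofs}.

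\section{Curvature of the model metrics}
\label{SectionModel}

Let $e_1, \ldots, e_n$ be an orthonormal basis and set $K_{ij} = \sec(e_i,e_j)$. The definition of $\mathcal{R}$ gives
\begin{align}
\label{BasicFormulas}
g(\mathcal{R}E^{ij},E^{ij}) = K_{ij} \quad \text{and} \quad g(\mathcal{R}S,S) = -2\sum_{i<j} K_{ij}s_is_j,
\end{align}
where $E^{ij} = \frac{1}{\sqrt{2}}(e^i \otimes e^j + e^j \otimes e^i)$ for $i \neq j$, and $S = \sum s_i \, e^i \otimes e^i$ is trace-free.

\begin{remark}
\label{TwoNonpositive}
\normalfont
The tensors $E^{12}$ and $\frac{1}{\sqrt{2}}(e^1 \otimes e^1 - e^2 \otimes e^2)$ are orthonormal, and by \eqref{BasicFormulas} the quadratic form of $\mathcal{R}$ takes the value $K_{12}$ on both. Thus $2K_{12} \leq \lambda_1+\lambda_2$, cf. \cite{LiNonnegative}. In particular, a closed manifold with $2$-nonpositive $\mathcal{R}$ has nonpositive sectional curvature and is aspherical.
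\end{remark}

Let $m = n-2 \geq 1$ and let $(Y^m,g_Y)$ have constant curvature $-\tau$, where $\tau \in \lbrace 0,1 \rbrace$. For $\beta>0$ and a positive function $V$ on an interval in $(0,\infty)$ consider
\begin{align}
\label{ModelMetric}
g_V = \frac{du^2}{V(u)} + V(u)\, d\theta^2 + u^2 g_Y, \qquad \theta \in \R/\beta\Z.
\end{align}
The choice $V = u^2-\tau$ yields a hyperbolic metric. It describes a cusp if $\tau=0$. If $\tau=1$, then the substitution $u = \cosh r$ turns it into the tube of cone angle $\beta$ around $Y$,
\begin{align}
\label{ConeTube}
dr^2 + \sinh^2 r \, d\theta^2 + \cosh^2 r \, g_Y.
\end{align}

\begin{lemma}
\label{Eigenvalues}
The curvature operator of the second kind of $g_V$ has the eigenvalues
\begin{align*}
K = -\frac{V''}{2}, \qquad \mu = -\frac{V'}{2u}, \qquad \kappa = -\frac{V+\tau}{u^2}, \qquad \nu = \frac{4m\mu - mK - 2(m-1)\kappa}{n}
\end{align*}
with multiplicities $2$, $2m$, $\frac{1}{2}(m-1)(m+2)$ and $1$, respectively.
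\end{lemma}
\begin{proof}
In terms of the arclength $r$ with $dr = du/\sqrt{V}$ we have $g_V = dr^2 + \dot{u}^2 d\theta^2 + u^2 g_Y$ and $\ddot{u} = V'/2$. By the formulas for doubly warped products, the curvature operator on $2$-forms is diagonal in an adapted frame. Its eigenvalue is $K$ on the plane $\Pi$ spanned by $\partial_r$ and $\partial_\theta$, it is $\mu$ on $\Pi \wedge TY$, and it is $\kappa$ on $\Lambda^2 TY$.

In particular, the curvature tensor is $O(2) \times O(m)$-invariant. Thus $\mathcal{R}$ acts by a scalar on each of the four summands
\begin{align*}
S^2_0(\Pi), \qquad \Pi \odot TY, \qquad S^2_0(TY), \qquad \R S \ \text{ with } \ S = \tfrac{1}{2}\pr_\Pi - \tfrac{1}{m}\pr_{TY}.
\end{align*}
By \eqref{BasicFormulas} the first three scalars are $K, \mu$ and $\kappa$. Moreover, $|S|^2 = \frac{n}{2m}$ and $g(\mathcal{R}S,S) = -\frac{K}{2} + 2\mu - \frac{m-1}{m}\kappa$, which gives $\nu$.
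\end{proof}

\begin{remark}
\label{SmoothClosing}
\normalfont
Suppose that $V$ is smooth on $[u_0,u_1]$, $u_0>0$, and positive on $(u_0,u_1]$ with
\begin{align*}
V(u_0) = 0, \qquad V'(u_0) = \frac{4\pi}{\beta}.
\end{align*}
If $r$ is measured from $u_0$, then $u$ is a smooth even function of $r$ with $\ddot{u}(0) = \frac{2\pi}{\beta}$. Hence $g_V$ extends to a smooth metric on $D^2 \times Y$.
\end{remark}

\section{Smoothing in codimension two}
\label{SectionSmoothing}

It suffices to prove the main theorems for $2<k \leq 3$. For the rest of the paper we fix such a $k$ and set
\begin{align*}
\varepsilon = \frac{k-2}{4n}.
\end{align*}
Note that $\varepsilon \leq \frac{1}{12}$ and $m\varepsilon \leq \frac{1}{4}$.

\begin{proposition}
\label{Filling}
Suppose that $\tau=1$, or that $\tau=0$ and $n \leq 4$. There is $\delta = \delta(n,k)>0$ with the following property. If $\beta, u_0, u_1>0$ satisfy
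\begin{align}
\label{FillingConditions}
\tau \leq u_0^2, \qquad \beta u_0 \leq 2\pi, \qquad u_0 \leq \delta u_1, \qquad \left( \frac{u_0}{u_1} \right)^{\varepsilon} \leq \delta \beta u_1,
\end{align}
then there is a function $V$ on $[u_0,u_1]$ with $V = u^2-\tau$ near $u_1$ such that $g_V$ is a smooth metric on $D^2 \times Y$ with $k$-negative curvature operator of the second kind.
\end{proposition}
\begin{proof}
Fix a smooth function $\eta$ with $\eta=1$ on $[0,\frac{1}{2}]$ and $\eta=0$ near $1$. Set
\begin{align*}
W(x) = (1+x^2)^{\frac{1-\varepsilon}{2}}, \qquad A = \frac{u_0}{W'(1)} \left( \frac{4\pi}{\beta} - 2u_0 \right), \qquad b = u_0^2-\tau.
\end{align*}
By \eqref{FillingConditions} we have $A \geq 0$ and $0 \leq b \leq u_0^2$. Define
\begin{align*}
V(u) = u^2 - \tau + \eta\left( \frac{u}{u_1} \right) E(u), \qquad E(u) = A \left( W\left( \frac{u}{u_0} \right) - W(1) \right) - b.
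\end{align*}
We may assume $\delta<\frac{1}{4}$. Then $V(u_0)=0$ and $V'(u_0) = \frac{4\pi}{\beta}$, as required in remark \ref{SmoothClosing}. \vspace{2mm}

\textit{The region $\frac{u_1}{2} \leq u \leq u_1$.} With absolute constants $C$ we have $A \leq Cu_0/\beta$ and therefore
\begin{align*}
\frac{|E| + u_1|E'| + u_1^2|E''|}{u_1^2} \leq C \, \frac{A (u_1/u_0)^{1-\varepsilon} + u_0^2}{u_1^2} \leq C \left( \frac{(u_0/u_1)^\varepsilon}{\beta u_1} + \frac{u_0^2}{u_1^2} \right) \leq C\delta.
\end{align*}
If $\delta$ is small, then $V>0$ and $K, \mu, \kappa, \nu$ are all close to $-1$. Thus $\mathcal{R}$ is negative definite. \vspace{2mm}

\textit{The region $u_0 \leq u \leq \frac{u_1}{2}$.} Here $V'>0$, so $V$ is positive for $u>u_0$. With $x = u/u_0 \geq 1$ set
\begin{align*}
T = \frac{A W'(x)}{u_0^2 \, x} \geq 0, \qquad \sigma = \frac{xW''(x)}{W'(x)} = \frac{1-\varepsilon x^2}{1+x^2}, \qquad y = \frac{W(x)-W(1)}{xW'(x)}.
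\end{align*}
Lemma \ref{Eigenvalues} yields
\begin{align*}
K = -1 - \frac{\sigma T}{2}, \qquad \mu = -1-\frac{T}{2}, \qquad \kappa = -1 + \frac{b}{u^2} - yT
\end{align*}
and
\begin{align*}
n\nu = -n - 2(m-1)\frac{b}{u^2} + T \left( -2m + \frac{m\sigma}{2} + 2(m-1)y \right).
\end{align*}

The function $\sigma$ is decreasing with values in $(-\varepsilon,\frac{1}{2}]$. Since $(xW')' = (1+\sigma)W'$, integration from $1$ to $x$ shows that $xW'(x) \geq (1+\sigma(x))(W(x)-W(1))$, i.e., $y \leq \frac{1}{1+\sigma}$. It follows that
\begin{align*}
-2m + \frac{m\sigma}{2} + 2(m-1)y \leq \frac{m\sigma(\sigma-3)-4}{2(1+\sigma)} \leq -1,
\end{align*}
where we used $m\sigma(\sigma-3) \leq 0$ for $\sigma \geq 0$ and $m\sigma(\sigma-3) \leq 4m\varepsilon \leq 1$ for $\sigma<0$. Consequently,
\begin{align}
\label{MuAndNu}
\mu \leq -1-\frac{T}{n} \quad \text{and} \quad \nu \leq -1-\frac{T}{n}.
\end{align}

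Suppose first that $K<0$. Then $K,\mu,\nu$ are negative and $\kappa = -\frac{V+\tau}{u^2} \leq 0$. Moreover, $\kappa$ can only vanish if $\tau=0$. In that case $m \leq 2$ and the multiplicity of $\kappa$ is at most $2$. Thus $\mathcal{R}$ is nonpositive with kernel of dimension at most $2$, and hence $k$-negative.

Suppose now that $K \geq 0$. Then $T>0$ and $\sigma<0$, so $x^2 > \frac{1}{\varepsilon} \geq 12$ and
\begin{align*}
y = \frac{1+x^2}{(1-\varepsilon)x^2} \left( 1 - \left( \frac{2}{1+x^2} \right)^{\frac{1-\varepsilon}{2}} \right) \geq 1 - \left( \frac{2}{13} \right)^{\frac{1}{4}} \geq \frac{1}{3}.
\end{align*}
As $b \leq u^2$, we obtain $\kappa \leq -\frac{T}{3} \leq -\frac{T}{n}$. Together with \eqref{MuAndNu} this shows that $\lambda_1 = \lambda_2 = K \leq \frac{\varepsilon T}{2}$ and $\lambda_3 \leq -\frac{T}{n}$. Therefore
\begin{align*}
\lambda_1 + \lambda_2 + (k-2)\lambda_3 \leq \left( \varepsilon - \frac{k-2}{n} \right) T < 0,
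\end{align*}
and $\mathcal{R}$ is $k$-negative.
\end{proof}

For hyperbolic cores this allows cone angles which are exponentially small in the radius of the tube. Angles larger than $2\pi$ are handled as in \cite{GromovThurston}.

\begin{corollary}
\label{ConeSmoothing}
For every $\beta_0>0$ there is $L_0 = L_0(n,k,\beta_0)$ such that the following holds. Let $Y^{n-2}$ be hyperbolic, $L \geq L_0$ and
\begin{align*}
\frac{1}{2\cosh L} \leq \beta \leq \beta_0.
\end{align*}
Then $D^2 \times Y$ admits a smooth metric with $k$-negative curvature operator of the second kind which agrees near the boundary with the tube \eqref{ConeTube} of radius $L$ and cone angle $\beta$.
\end{corollary}
\begin{proof}
If $\beta \leq 2\pi$, take $\tau = u_0 = 1$ and $u_1 = \cosh L$ in proposition \ref{Filling}. Since $\beta u_1 \geq \frac{1}{2}$, the conditions \eqref{FillingConditions} hold for large $L$.

If $2\pi < \beta \leq \beta_0$, choose $\phi(r)$ with $\phi = \log \frac{2\pi}{\beta}$ for $r \leq 1$, $\phi=0$ near $r=L$, and $|\phi'|+|\phi''| \leq C(\beta_0)/L$. The metric
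\begin{align*}
dr^2 + e^{2\phi}\sinh^2 r \, d\theta^2 + \cosh^2 r \, g_Y
\end{align*}
is smooth. Its curvature operator is diagonal, and the only eigenvalues different from $-1$ are $-1 - 2\phi'\coth r - \phi'' - \phi'^2$ and $-1-\phi'\tanh r$. Thus $\mathcal{R}$ is close to $-\id$ for large $L$.
\end{proof}

\begin{remark}
\label{FirstKind}
\normalfont
The curvature operator of $g_V$ on $2$-forms has the eigenvalues $K, \mu, \kappa$ with multiplicities $1$, $2m$, $\binom{m}{2}$. The estimates in the proof of proposition \ref{Filling} show that either it is nonpositive with kernel of dimension at most $1$, or $K \leq \frac{\varepsilon T}{2}$ and all other eigenvalues are at most $-\frac{T}{n}<0$. Hence all metrics constructed in this section have $(k-1)$-negative curvature operator.
\end{remark}

\section{Hyperbolic manifolds with corners}
\label{SectionCorners}

Let $C \subset [0,1]^5$ be the set of points with at most two nonzero coordinates, and let $C_i = C \cap \lbrace x_i=1 \rbrace$. Thus $C$ is a contractible union of ten squares, each $C_i$ is a tree, $C_i \cap C_j$ is a point for $i \neq j$, and no three of the $C_i$ meet.

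\begin{proposition}
\label{Corners}
Let $n \geq 4$. There are arbitrarily small $\vartheta>0$ for which there exists a compact hyperbolic $n$-manifold $P$ with corners and $\partial P = P_1 \cup \ldots \cup P_5$ with the following properties, where $\sinh L = \frac{1}{4\vartheta}$.
\begin{enumerate}
\item Each $P_i$ is a disjoint union of totally geodesic faces, and no three of the $P_i$ meet.
\item Each component $Y$ of $P_i \cap P_j$, $i \neq j$, is a closed hyperbolic $(n-2)$-manifold. Its $L$-neighborhood is isometric to the wedge $\lbrace r \leq L, \ 0 \leq \theta \leq \alpha \rbrace \times Y$ with the metric \eqref{ConeTube}, where $\alpha \in \lbrace \vartheta, \pi-\vartheta \rbrace$ and the two sides lie in $P_i$ and $P_j$. These neighborhoods are pairwise disjoint.
\item There is a continuous map $C \to P$ which sends $C_i$ into $P_i$ for every $i$.
\end{enumerate}
\end{proposition}
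\begin{proof}
\textit{The arithmetic group.} Let $\mathcal{O} = \Z[\sqrt{2}]$ and let $z \mapsto \bar{z}$ be the Galois conjugation of $\Q(\sqrt{2})$. The pairs $(z,\bar{z})$ are dense in $\R^2$. Hence there are arbitrarily small $\vartheta>0$ such that $c = \cos\vartheta$ lies in $\Q(\sqrt{2})$ and $|\bar{c}|<\frac{1}{4}$. We assume $c \geq \frac{3}{4}$ and fix a positive integer $D$ with $Dc \in \mathcal{O}$.

On $\R^{n+1}$ with standard basis $e_1, \ldots, e_{n+1}$ consider the symmetric bilinear form with
\begin{align*}
\langle e_i,e_i \rangle = 1 \ \text{ for all } i, \qquad \langle e_i,e_j \rangle = -c \ \text{ for distinct } i,j \leq 5,
\end{align*}
and all other entries zero. Its eigenvalues are among $1-4c$, $1+c$ and $1$, and the first one is simple. So it has signature $(n,1)$, while the conjugate form is positive definite. Let $\Hyp^n$ be the sheet of $\lbrace \langle x,x \rangle = -1 \rbrace$ which contains a positive multiple $o$ of $-(e_1+\ldots+e_5)$. Note that $\langle o,e_i \rangle>0$ for $i \leq 5$.

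Let $\Gamma_N \subset GL_{n+1}(\mathcal{O})$ be the group of matrices which preserve the form and $\Hyp^n$ and which are congruent to the identity modulo $N$. By the theorems of Borel-Harish-Chandra \cite{BHC} and Mostow-Tamagawa \cite{MostowTamagawa}, $\Gamma_N$ acts properly discontinuously and cocompactly on $\Hyp^n$. For $N \geq 3$ it is torsion free and hence acts freely.

For $i \leq 5$ and $v \in \Gamma_N e_i$ we call $H_v = v^\perp \cap \Hyp^n$ a {\em wall of color $i$}. \vspace{2mm}

\textit{Pairs of walls.} Let $v \in \Gamma_N e_i$, $w \in \Gamma_N e_j$ and $z = \langle v,w \rangle - \langle e_i,e_j \rangle$. Then $z \in \frac{N}{D}\mathcal{O}$. The Cauchy-Schwarz inequality for the conjugate form gives $|\bar{z}| \leq 2$. If $z \neq 0$, then $|z\bar{z}| \geq N^2/D^2$ and hence
\begin{align*}
|\langle v,w \rangle| \geq \frac{N^2}{2D^2}-1.
\end{align*}
For large $N$ the left hand side is $\cosh \dist(H_v,H_w)$. If $z=0$ and $i=j$, then $\langle v-w,v-w \rangle=0$, and $v=w$ because the conjugate form is definite. Therefore, given $R>0$, for all large $N$ we have
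\begin{align}
\label{WallDichotomy}
\dist(H_v,H_w) \leq R \quad \Longrightarrow \quad \text{either } i=j \text{ and } v=w, \ \text{ or } i \neq j \text{ and } \langle v,w \rangle = -c.
\end{align}
We will take $R \geq 2L$. In particular, the walls form a locally finite family, every wall determines its color and its vector $v$, and two distinct walls that meet have different colors and form the angles $\vartheta$ and $\pi-\vartheta$. We call their intersection a {\em ridge}. \vspace{2mm}

\textit{Tubes around ridges.} Suppose that $x \in \Hyp^n$ has distance at most $L$ from the ridge $H_{v_1} \cap H_{v_2}$. The projection of $x$ to the positive definite plane spanned by $v_1,v_2$ has length at most $\sinh L$, and $v_1+v_2$ has length $2\sin\frac{\vartheta}{2} \leq \vartheta$. Thus
\begin{align}
\label{NearRidge}
|\langle x,v_1+v_2 \rangle| \leq \vartheta \sinh L = \frac{1}{4}.
\end{align}
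If $x$ lies on a third wall $H_{v_3}$, set $\xi = v_1+v_2+v_3$. If $x$ has distance at most $L$ from a different ridge $H_{v_3} \cap H_{v_4}$, set $\xi = v_1+v_2+v_3+v_4$. In both cases \eqref{NearRidge} implies $|\langle x,\xi \rangle| \leq \frac{1}{2}$.

On the other hand, all these walls are within distance $2L$ of each other. By \eqref{WallDichotomy}, $\langle \xi,\xi \rangle$ equals $3-6c$ in the first case. In the second case it equals $6-10c$ or $4-12c$, depending on whether the ridges share a wall. Hence $\langle \xi,\xi \rangle \leq -1$, and the reverse Cauchy-Schwarz inequality gives $|\langle x,\xi \rangle| \geq 1$, a contradiction. It follows that the $L$-neighborhoods of the ridges are pairwise disjoint, and that each of them meets only the two walls which define the ridge. \vspace{2mm}

\textit{The manifold $P$.} Let $p_{ij}$ be the point of $H_{e_i} \cap H_{e_j}$ closest to $o$. It is a positive multiple of $o - \frac{\langle o,e_i \rangle}{1-c}(e_i+e_j)$, so $\langle p_{ij},e_l \rangle>0$ for $l \leq 5$, $l \neq i,j$. Let $B$ be the convex hull of $o$ and the ten points $p_{ij}$. It does not depend on $N$. Choose $R$ larger than $2L$ and the diameter of $B$, and then $N$ such that \eqref{WallDichotomy} holds. Since $B$ meets each $H_{e_i}$, it meets no other wall.

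Let $\widetilde{P}$ be the closure of the component of the complement of all walls which contains $o$. It is convex and contains $B$. Let $P$ be the quotient of $\widetilde{P}$ by its stabilizer in $\Gamma_N$. It is compact, because $\Gamma_N$ acts cocompactly and the walls are locally finite. Let $P_i$ be the image of the part of $\partial \widetilde{P}$ which lies in walls of color $i$.

Property (a) follows from the previous two steps. So does (b): a ridge which meets $\widetilde{P}$ is contained in it, together with one of the four wedges of its $L$-neighborhood. Moreover, an element of $\Gamma_N$ which preserves the ridge $H_v \cap H_w$ fixes $v$ and $w$, so the quotient of the wedge is a product.

For (c), send the point $C_i \cap C_j$ to $p_{ij}$. Extend the map over each $C_i$ with values in the convex set $B \cap H_{e_i}$, then over $C$ with values in $B$, and project to $P$.
\end{proof}

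We record how copies of $P$ are assembled. Let $\Omega$ be a finite set with fixed point free involutions $\sigma_1, \ldots, \sigma_5$ which generate a transitive group. For a space $Z$ with closed subsets $Z_1, \ldots, Z_5$ set
\begin{align*}
\mathcal{U}(Z) = (\Omega \times Z)/\sim, \qquad \text{where } (\omega,z) \sim (\sigma_i\omega,z) \text{ for } z \in Z_i.
\end{align*}
Maps $Z \to Z'$ which send each $Z_i$ into $Z'_i$, and homotopies through such maps, induce maps and homotopies $\mathcal{U}(Z) \to \mathcal{U}(Z')$.

\begin{lemma}
\label{Retract}
$\mathcal{U}(C)$ is a homotopy retract of $\mathcal{U}(P)$.
\end{lemma}
\begin{proof}
By (a) and compactness there is $\rho>0$ such that no point of $P$ is within distance $\rho$ of three of the $P_i$. The functions $x_i = \max \lbrace 0, 1 - \dist(\cdot,P_i)/\rho \rbrace$ define a map $P \to C$ which sends $P_i$ into $C_i$. Its composition with the map in (c) is a self-map of $C$ which preserves every $C_i$, and hence fixes the points $C_i \cap C_j$. Since the $C_i$ are contractible, its restriction to $C_i$ is homotopic to the identity within $C_i$, relative to these points. Since $C$ is contractible, these homotopies extend to a homotopy to the identity of $C$.
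\end{proof}

\section{Proofs of the main Theorems}
\label{SectionProofs}

We begin with the two theorems on Dehn fillings. Let $M_0$ be a complete hyperbolic $n$-manifold of finite volume whose cusp cross sections are tori. A {\em Dehn filling} of $M_0$ is obtained by truncating the cusps and attaching a copy of $D^2 \times T^{n-2}$ to each boundary torus, such that $\partial D^2$ is identified with a prescribed primitive class, the {\em slope}.

\begin{lemma}
\label{DehnFilling}
If $n \in \lbrace 3,4 \rbrace$, then every Dehn filling of $M_0$ admits a metric with $k$-negative curvature operator of the second kind.
\end{lemma}
\begin{proof}
Choose disjoint cusp neighborhoods. Each of them is of the form $(0,1] \times \R^{n-1}/\Lambda$ with the metric $u^{-2}du^2 + u^2 g_{\R^{n-1}}$. Let $\beta$ be the length of the primitive vector $\gamma \in \Lambda$ which represents the slope, and write $\R^{n-1}/\Z\gamma = \R/\beta\Z \times \R^{n-2}$. The cusp is the quotient of \eqref{ModelMetric}, with $Y = \R^{n-2}$ and $V=u^2$, by the group $\Lambda/\Z\gamma \cong \Z^{n-2}$.

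For $\tau=0$ and $u_1=1$ the conditions \eqref{FillingConditions} hold as soon as $u_0$ is small enough, whatever the value of $\beta$. The group $\Lambda/\Z\gamma$ acts isometrically on the resulting metric on $D^2 \times \R^{n-2}$, by rotations of $D^2$ and a lattice of translations of $\R^{n-2}$. The quotient is $D^2 \times T^{n-2}$, with $\partial D^2$ in the class $\gamma$, and it agrees with the cusp near $u=1$. We replace every cusp in this way. On the remaining part of $M_0$ we have $\mathcal{R} = -\id$.
\end{proof}

\textit{Proof of Theorem \ref{MainTheoremThree}}. Myers \cite[Theorem 1.1]{Myers} proved that every knot in a closed $3$-manifold $M$, orientable or not, is homotopic to a knot whose exterior is $\mathbb{P}^2$-irreducible, boundary irreducible, anannular, atoroidal and Haken. By Thurston's hyperbolization theorem \cite{Thurston}, the complement of such a knot has a complete hyperbolic metric of finite volume. If we start with a null-homotopic knot, then the cusp is toral and $M$ is a Dehn filling of the complement. Now lemma \ref{DehnFilling} applies. $\hfill \Box$ \vspace{2mm}

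\textit{Proof of Theorem \ref{MainTheoremFour}}. The first statement is lemma \ref{DehnFilling}. Ivan\v{s}i\'c \cite{Ivansic04} found a complete hyperbolic $4$-manifold of finite volume which is the complement of five $2$-tori in a homotopy $4$-sphere, and he proved in \cite{Ivansic12} that this sphere is diffeomorphic to $S^4$. Tori in $S^4$ have trivial normal bundle. Thus the cusps are toral and $S^4$ is a Dehn filling. $\hfill \Box$ \vspace{2mm}

\textit{Proof of Theorem \ref{MainTheoremRetract}}. Let $X$ be a finite connected $2$-complex. We first realize $X$ as a homotopy retract of a complex $\mathcal{U}(C)$.

Choose a compact orientable $5$-dimensional handlebody $H \simeq X$ with handles of index at most $2$, and let $Q = \partial H$. Take the barycentric subdivision of a smooth triangulation of $Q$, and give the barycenter of a $d$-simplex the color $d+1$. Let $\Omega$ be the set of $4$-simplices of the subdivision. For $\omega \in \Omega$ let $\sigma_i \omega$ be the simplex adjacent to $\omega$ across the facet opposite to the vertex of color $i$. The $\sigma_i$ are fixed point free involutions, and they act transitively as $Q$ is connected.

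The $2$-skeleton of the dual cell decomposition meets each $\omega$ in a copy of $C$, and it meets the $i$-th facet in $C_i$. Hence this $2$-skeleton is $\mathcal{U}(C)$. Since $H$ is obtained from $Q$ by attaching cells of dimension at least $3$, the homotopy equivalence $X \to H$ can be deformed into $Q$, and then into $\mathcal{U}(C)$ by cellular approximation. Therefore $X$ is a homotopy retract of $\mathcal{U}(C)$.

Now set $\beta_0 = \pi|\Omega|$ and let $L_0$ be given by corollary \ref{ConeSmoothing}. Choose $P$ as in proposition \ref{Corners} with $\vartheta$ so small that $L \geq L_0$, and let
\begin{align*}
M = \mathcal{U}(P).
\end{align*}
By lemma \ref{Retract}, $X$ is a homotopy retract of $M$.

The space $M$ is compact and connected. Away from the corners, copies of $P$ are glued in pairs along totally geodesic faces, so $M$ is a hyperbolic manifold there. Consider a component $Y$ of $P_i \cap P_j$. An orbit of the group generated by $\sigma_i$ and $\sigma_j$ is a cycle of even length $l$, with $2 \leq l \leq |\Omega|$, along which $\sigma_i$ and $\sigma_j$ alternate. The corresponding $l$ copies of the wedge in proposition \ref{Corners} (b) fit together to a tube \eqref{ConeTube} of radius $L$ around $Y$. Its cone angle is $\beta = l\vartheta$ or $\beta = l(\pi-\vartheta)$. In either case
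\begin{align*}
\frac{1}{2\cosh L} \leq \frac{1}{2\sinh L} = 2\vartheta \leq \beta \leq \beta_0.
\end{align*}
These tubes are pairwise disjoint and homeomorphic to $D^2 \times Y$. We replace each of them by the metric from corollary \ref{ConeSmoothing}. This turns $M$ into a closed smooth Riemannian manifold with $k$-negative curvature operator of the second kind. $\hfill \Box$

\end{document}
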